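# The quantum isometry group is the stabiliser of a cubic form: a short proof of Goswami's existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goswami proved that every admissible spectral triple has a universal quantum family of smooth isometries, and that this family is a compact quantum group acting faithfully. We give a short proof that uses no theorem about quantum groups. The universal object is written down by generators and relations, which say that the triple products $\tau(e_ie_je_k)$ of Laplace eigenvectors are preserved. Its action is conjugation by an explicit unitary. The proof also shows that the density axiom in Goswami's definition is redundant.

## 1. The theorem

We use the setting of [G, §2]. Tensor products of C\*-algebras are minimal, and inner products are linear in the second variable.

Let $(\mathcal A^\infty,\mathcal H,D)$ be a unital spectral triple, and write $dx=[D,x]$. In Goswami's setting the normalised Dixmier functional $\tau$ is a faithful tracial state on the algebra generated by $\mathcal A^\infty$ and $d\mathcal A^\infty$. Both $\mathcal A^\infty$ and the one-forms carry the inner product $\langle x,y\rangle=\tau(x^*y)$. Let $H=L^2(\mathcal A^\infty,\tau)$, and let $A\subseteq B(H)$ be the norm closure of $\mathcal A^\infty$, acting by left multiplication. The vector $1\in H$ extends $\tau$ to a state on $A$.

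The triple is **admissible** if:

1. $d$ is closable, and $\mathcal A^\infty$ lies in the domain of the self-adjoint operator $\mathcal L=-d^*\bar d$ on $H$;
2. $\mathcal L$ has compact resolvent;
3. $\mathcal L(\mathcal A^\infty)\subseteq\mathcal A^\infty$;
4. all eigenvectors of $\mathcal L$ lie in $\mathcal A^\infty$;
5. $\ker\mathcal L=\mathbb C1$;
6. the linear span $\mathcal A_0$ of the eigenvectors is norm-dense in $\mathcal A^\infty$.

A **quantum family of smooth isometries** is a pair $(S,\alpha)$, where $S$ is a separable unital C\*-algebra and $\alpha:A\to A\otimes S$ is a unital \*-homomorphism such that:

- **(a)** $\alpha(A)(1\otimes S)$ spans a dense subspace of $A\otimes S$;
- **(b)** for every state $\phi$ of $S$, the map $\alpha_\phi=(\mathrm{id}\otimes\phi)\alpha$ preserves $\mathcal A_0$ and commutes with $\mathcal L$ on it.

These pairs form a category $\mathbf Q$. A morphism $(S,\alpha)\to(S',\alpha')$ is a unital \*-homomorphism $\pi:S\to S'$ with $(\mathrm{id}\otimes\pi)\alpha=\alpha'$.

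A **compact quantum group** is a separable unital C\*-algebra $S$ with a coassociative unital \*-homomorphism $\Delta:S\to S\otimes S$ such that $\Delta(S)(1\otimes S)$ and $\Delta(S)(S\otimes1)$ each span a dense subspace of $S\otimes S$. The category $\mathbf Q'$ consists of the triples $(S,\Delta,\alpha)$ in which $(S,\Delta)$ is a compact quantum group, $(S,\alpha)\in\mathbf Q$, and $(\alpha\otimes\mathrm{id})\alpha=(\mathrm{id}\otimes\Delta)\alpha$. Its morphisms are the morphisms of $\mathbf Q$ that intertwine the coproducts.

We call $\alpha$ **faithful** if no proper C\*-subalgebra $S_1\subset S$ satisfies $\alpha(\mathcal A^\infty)\subseteq A\otimes S_1$.

**Theorem** (Goswami [G, Theorem 2.14]). *For every admissible spectral triple, $\mathbf Q$ has an initial object $(G,\alpha_0)$. There is a coproduct $\Delta_0$ making $G$ a compact quantum group, and $(G,\Delta_0,\alpha_0)$ is initial in $\mathbf Q'$. The action $\alpha_0$ is faithful.*

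We prove the theorem together with the following addition.

**Complement.** *Condition (a) follows from (b). Moreover, let $(e_i)$ be an orthonormal basis of $H$ consisting of self-adjoint eigenvectors, with $\mathcal Le_i=\lambda_ie_i$ and $e_0=1$. Then $G$ is the universal unital C\*-algebra on self-adjoint generators $u_{ij}$, with $u_{ij}=0$ for $\lambda_i\ne\lambda_j$, subject only to*
$$\sum_{p,q,r}\tau(e_pe_qe_r)\,u_{pi}u_{qj}u_{rk}=\tau(e_ie_je_k)\,1\qquad\text{for all }i,j,k.$$

## 2. Earlier proofs and what is new

The difficulty in the theorem is analytic. A matrix over $S$ with one block for each eigenspace defines a linear map $\mathcal A_0\to A\otimes S$. One must arrange that this map extends to a \*-homomorphism on $A$, although $\mathcal A_0$ need not even be an algebra. I know of three earlier treatments.

- **Goswami [G]** starts from an infinite free product $\mathcal U$ of Wang's free unitary quantum groups. A Hilbert module argument, using (a), shows that each faithful family is a quotient of $\mathcal U$. He then intersects all the ideals of $\mathcal U$ modulo which the extension exists. A lemma on quotient norms shows that the extension still exists modulo the intersection, which is then shown to be a Woronowicz ideal.
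- **Banica and Skalski [BS, Theorem 2.7]** simplify the technical steps by working with Hopf \*-algebras. They also start from a free product, and they intersect kernels indexed by all finite sequences of actions. They assume that $\mathcal A_0$ is an algebra, and they remark that their method does not seem suited to quantum families [BS, Remark 2.8]. So their proof does not give the full theorem.
- **Thibault de Chanvalon [T, Theorem 3.1]** removes the assumption on $\mathcal A_0$ and treats quantum group actions on Hilbert modules. Her proof adapts Goswami's, with the free product, the intersection of ideals and a norm lemma.

The papers [BS] and [T] also allow non-tracial states. These lie outside the theorem above, and I do not treat them.

The new step here is the observation that **the cubic relations alone force the extension to exist**. They are the matrix entries of the operator identity
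$$U^*\Big(\sum_q e_q\otimes u_{qj}\Big)U=e_j\otimes1,\qquad U=(u_{ij}),$$
and they also force $U$ to be unitary. The extension is therefore $x\mapsto U(x\otimes1)U^*$. This removes the free unitary quantum groups, their free product, the Hilbert modules, the family of ideals, the norm lemma and the quotient theory of compact quantum groups. It also identifies $G$ explicitly, whereas the proofs above specify it through the class of all actions. To my knowledge, neither this proof nor the Complement has appeared before for general admissible triples.

Several ingredients are known:

- For finite-dimensional $A$, presentations that encode the multiplication go back to Wang [W] and Banica [B].
- Obtaining the coproduct by composing the universal family with itself is taken from Sołtan [S] and [G].
- It is standard that a given state-preserving action is unitarily implemented; see, for example, [FGS, §3.1]. We use this idea in reverse, as in Fell's absorption principle. Compare the passage from algebraic to reduced actions in [BS, Lemma 2.6].
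- A closed connected Riemannian manifold is determined by its spectrum and its triple products; see [SS, Theorem 1.2]. This is a classical counterpart of the presentation.

I claim no originality for the elementary matrix argument in Lemma 1, or for the verification of the cancellation laws.

## 3. Proof

### A self-adjoint eigenbasis

Let $\mathcal Lx=\lambda x$ and $y\in\mathcal A^\infty$. Since $\lambda$ is real, $d(z^*)=-(dz)^*$, and $\tau$ is a trace,
$$\langle y,\mathcal L(x^*)\rangle=-\tau\big((dy)^*d(x^*)\big)=-\tau\big((dx)^*d(y^*)\big)=\langle\mathcal Lx,y^*\rangle=\langle y,\lambda x^*\rangle .$$
So each eigenspace is closed under $*$, as also noted in [G]. The inner product of two self-adjoint elements is real, again because $\tau$ is a trace. Gram–Schmidt over $\mathbb R$ therefore gives a countable orthonormal basis $(e_i)_{i\in I}$ of $H$ with
$$e_i=e_i^*\in\mathcal A^\infty,\qquad \mathcal Le_i=\lambda_ie_i,\qquad e_0=1 .$$
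The $e_i$ span a dense subspace of $A$. Equality of eigenvalues partitions $I$ into finite **blocks**, and $\{0\}$ is a block.

Put $t_{ijk}=\tau(e_ie_je_k)=\langle e_i,e_je_k\rangle$. Call a matrix $v=(v_{ij})_{i,j\in I}$ over a unital C\*-algebra a **solution** if
$$v_{ij}=v_{ij}^*,\qquad v_{ij}=0\ \text{ whenever }\lambda_i\neq\lambda_j, \tag{R1}$$
$$\sum_{p,q,r}t_{pqr}\,v_{pi}v_{qj}v_{rk}=t_{ijk}1\qquad\text{for all }i,j,k. \tag{R2}$$
By (R1), this sum and all the sums below have only finitely many nonzero terms.

### Solutions are orthogonal matrices

**Lemma 1.** *Every solution satisfies $\sum_pv_{pi}v_{pk}=\delta_{ik}1=\sum_pv_{ip}v_{kp}$.*

*Proof.* For $i=j=k=0$, (R2) reads $v_{00}^3=1$. As $v_{00}$ is self-adjoint, $v_{00}=1$, and so $v_{q0}=\delta_{q0}1$. Since $t_{p0r}=\delta_{pr}$, the case $j=0$ of (R2) is the first identity.

Let $w$ be the restriction of $v$ to a block of size $n$. The entries of $w$ are self-adjoint, so the first identity says $w^*w=1$. Hence $P=1-ww^*$ is a projection. Summing over the block,
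$$\sum_{i,k}P_{ki}^*P_{ki}=\sum_iP_{ii}=n1-\sum_{i,p}v_{ip}^2=n1-\sum_p(w^*w)_{pp}=0 .$$
Thus $P=0$, which is the second identity. ∎

### Solutions are the same as families

**Lemma 2.** *Let $S$ be a unital C\*-algebra. The formula*
$$\alpha(e_j)=\sum_ie_i\otimes v_{ij} \tag{1}$$
*gives a bijection between the unital \*-homomorphisms $\alpha:A\to A\otimes S$ satisfying (b) and the solutions $v$ over $S$. Every such $\alpha$ satisfies (a).*

*Proof.* Under (1), $v$ determines $\alpha$ by density, and $\alpha$ determines $v$ by
$$v_{ij}=\big(\tau(e_i\,\cdot\,)\otimes\mathrm{id}\big)\alpha(e_j). \tag{2}$$
It remains to construct each from the other.

*From $\alpha$ to $v$.* Define $v$ by (2). For each state $\phi$ of $S$, condition (b) puts $\alpha_\phi(e_j)$ in the $\lambda_j$-eigenspace, and its coefficient along $e_i$ is $\phi(v_{ij})$. States separate the points of $S$, and the maps $\mathrm{id}\otimes\phi$ separate the points of $A\otimes S$. Hence $v_{ij}=0$ for $\lambda_i\ne\lambda_j$, and (1) holds. Taking adjoints in (1) gives $v_{ij}=v_{ij}^*$. This proves (R1).

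Since $\{0\}$ is a block and $\alpha$ is unital,
$$(\tau\otimes\mathrm{id})\alpha(e_j)=v_{0j}=\delta_{0j}1=\tau(e_j)1.$$
By density, $(\tau\otimes\mathrm{id})\alpha(x)=\tau(x)1$ for all $x\in A$. For $x=e_ie_je_k$, this is (R2).

*From $v$ to $\alpha$.* Represent $S$ faithfully and unitally on a Hilbert space $K$, so that $A\otimes S\subseteq B(H\otimes K)$. By Lemma 1, each block of $v$ is a unitary matrix. Their direct sum is a unitary $U$ on $H\otimes K$, with
$$U(e_k\otimes\xi)=\sum_re_r\otimes v_{rk}\xi .$$
Put $X_j=\sum_qe_q\otimes v_{qj}\in A\otimes S$. For all $i,k\in I$ and $\eta,\xi\in K$, (R2) gives
$$\begin{aligned}
\big\langle U(e_i\otimes\eta),\,X_jU(e_k\otimes\xi)\big\rangle
&=\sum_{p,q,r}t_{pqr}\,\langle\eta,v_{pi}v_{qj}v_{rk}\xi\rangle\\
&=t_{ijk}\langle\eta,\xi\rangle
=\big\langle e_i\otimes\eta,\,(e_j\otimes1)(e_k\otimes\xi)\big\rangle .
\end{aligned}$$
Thus $U^*X_jU=e_j\otimes1$. The unital \*-homomorphism
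$$\alpha:A\to B(H\otimes K),\qquad\alpha(x)=U(x\otimes1)U^*,$$
therefore sends $e_j$ to $X_j$. By density it maps $A$ into $A\otimes S$. It satisfies (1), and hence (b), by (R1).

Finally, Lemma 1 gives $\sum_j\alpha(e_j)(1\otimes v_{ij}s)=e_i\otimes s$ for all $i\in I$ and $s\in S$. This proves (a). ∎

### Proof of the Theorem and the Complement

**The initial object of $\mathbf Q$.** By Lemma 1, the entries of any solution have norm at most $1$. So the universal unital C\*-algebra $G$ generated by a solution $u=(u_{ij})$ exists. It is separable because $I$ is countable, and nonzero because the identity matrix is a solution over $\mathbb C$. Lemma 2 turns $u$ into an object $(G,\alpha_0)$ of $\mathbf Q$.

Let $(S,\alpha)\in\mathbf Q$ correspond to the solution $v$. By (1), a unital \*-homomorphism $\pi:G\to S$ satisfies $(\mathrm{id}\otimes\pi)\alpha_0=\alpha$ if and only if $\pi(u_{ij})=v_{ij}$ for all $i,j$. By the definition of $G$ there is exactly one such $\pi$. So $(G,\alpha_0)$ is initial. Together with Lemma 2, this proves the Complement.

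**Faithfulness.** Suppose $\alpha_0(\mathcal A^\infty)\subseteq A\otimes G_1$ for a C\*-subalgebra $G_1\subseteq G$. By (2), $G_1$ contains every $u_{ij}$, including $u_{00}=1$. So $G_1=G$.

**The coproduct.** The unital \*-homomorphism $(\alpha_0\otimes\mathrm{id})\alpha_0$ sends $e_j$ to $\sum_ie_i\otimes\big(\sum_ku_{ik}\otimes u_{kj}\big)$, so it satisfies (b). By Lemma 2 its matrix is a solution over $G\otimes G$. Hence there is a unital \*-homomorphism $\Delta_0:G\to G\otimes G$ with
$$\Delta_0(u_{ij})=\sum_ku_{ik}\otimes u_{kj},\qquad(\mathrm{id}\otimes\Delta_0)\alpha_0=(\alpha_0\otimes\mathrm{id})\alpha_0 .$$
It is coassociative on the generators, and hence on $G$.

**Cancellation.** Lemma 1 gives
$$u_{ik}\otimes1=\sum_j\Delta_0(u_{ij})(1\otimes u_{kj}),\qquad 1\otimes u_{kj}=\sum_i\Delta_0(u_{ij})(u_{ik}\otimes1).$$
Let $Y$ be the closed span of $\Delta_0(G)(1\otimes G)$. By the first identity, for $x,y\in G$,
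$$\Delta_0(x)(1\otimes y)(u_{ik}\otimes1)=\Delta_0(x)(u_{ik}\otimes1)(1\otimes y)=\sum_j\Delta_0(xu_{ij})(1\otimes u_{kj}y)\in Y .$$
So $Y$ is stable under right multiplication by the self-adjoint elements $u_{ik}\otimes1$, and clearly also by $1\otimes G$. These generate $G\otimes G$, and $1\otimes1\in Y$, so $Y=G\otimes G$. The second identity handles $\Delta_0(G)(G\otimes1)$ in the same way. Hence $(G,\Delta_0,\alpha_0)\in\mathbf Q'$.

**The initial object of $\mathbf Q'$.** Let $(S,\Delta,\alpha)\in\mathbf Q'$, with solution $v$, and let $\pi:G\to S$ be the unique morphism in $\mathbf Q$. Evaluating $(\mathrm{id}\otimes\Delta)\alpha=(\alpha\otimes\mathrm{id})\alpha$ at $e_j$ gives $\Delta(v_{ij})=\sum_kv_{ik}\otimes v_{kj}$. So $\Delta\pi$ and $(\pi\otimes\pi)\Delta_0$ agree on the generators, and $\pi$ is a morphism in $\mathbf Q'$. It is unique there because it is unique in $\mathbf Q$. ∎
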